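\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\newcommand{\red}{\mathrm{r}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Null}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Topological freeness and intersection properties]
{Intersection properties of twisted Banach algebra crossed products: a short proof}
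\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Bardadyn and
Kwa\'sniewski that characterise topological freeness of a discrete group action
by intersection properties of Banach algebra crossed products, with or without a
twist. Sufficiency comes from an exact factorisation in the $\ell^1$-algebra, and
necessity in the twisted case from a central zero divisor in the $\ell^1$-algebra
of a cyclic subgroup. Minimality of the supremum norm, amenability, group
cohomology and Banach bundles are not needed. The characterisation by cyclic
subgroups extends from $L^p$-operator algebras to arbitrary Banach algebra
crossed products.
\end{abstract}
\maketitle

\section{Introduction}

Topological freeness of an action $\varphi$ of a discrete group $G$ on a locally
compact Hausdorff space $X$ determines how well $C_0(X)$ sees the ideals of a
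crossed product. For $C^*$-algebras this is the theorem of Kawamura--Tomiyama
\cite{KT} and Archbold--Spielberg \cite{AS}. For $\ell^1$-crossed products by
$\Z$ it is due to de Jeu, Svensson and Tomiyama \cite{JST}.

Bardadyn and Kwa\'sniewski \cite{BK} treated general Banach algebra completions
and twisted actions. They show that, for topologically free $\varphi$, all
Fourier coefficients vanish on any ideal that meets $C_0(X)$ trivially
\cite[Corollary 5.8]{BK}. Their two main theorems turn this into equivalences for
$L^P$-operator algebras, $P\subseteq[1,\infty]$. Without a twist, topological
freeness can be read off from the full crossed product \cite[Theorem 5.9]{BK}.
With a twist, it can be read off from the crossed products by cyclic subgroups
\cite[Theorem 5.12]{BK}, an idea that has its origin in \cite{KM}. A version for
twisted \'etale groupoids, with open subgroupoids in place of subgroups, is
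\cite[Theorem A]{BKM2}.

The proof of sufficiency in \cite{BK} combines a pinching lemma, derived from
\cite{ELQ}, with minimality of the supremum norm \cite{Bon}. Pinching is also the
main tool in \cite{BKM2}. Roland's proof for untwisted $\ell^1$-algebras
\cite{Rol} averages over unimodular functions, as in \cite{JST}, and again uses
minimality of the norm. The twisted converse in \cite{BK} needs considerably
more. It uses the equality of full and reduced $L^p$-crossed products for
amenable actions, and then splits into two cases. The group $\Z$ is handled by
vanishing of its second cohomology, and finite cyclic groups by restriction to an
invariant open set and a bundle of twisted group algebras.

In this note we replace these tools by two identities in the $\ell^1$-algebra,
\[
kcy=k\qquad\text{and}\qquad bc=0 .
\]
Suppose that $\varphi$ is topologically free and that a finitely supported $c$
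has a coefficient of norm greater than $\lambda>0$. Then the first equation has a
solution with $0\neq k\in C_0(X)$ and $\|y\|_1\leq 1/\lambda$. Applying a
representation $\psi$ that is injective on $C_0(X)$, and cancelling
$\|\psi(k)\|$, gives $\|\psi(c)\|\geq\lambda$
(Proposition~\ref{prop:estimate}). Suppose instead that some $t\neq 1$ fixes a
non-empty open set pointwise. Then two bump functions on the circle with disjoint
supports, evaluated at the generator $\delta_t$, give a solution of the second
equation. The element $b$ generates an ideal that meets $C_0(X)$ trivially in
\emph{every} crossed product by $\langle t\rangle$
(Lemma~\ref{lem:zero_divisor}), so there is no need to compare different
completions. We obtain both main theorems of \cite{BK} in full
(Theorems~\ref{thm:untwisted} and~\ref{thm:twisted}), the second one for a larger
class of algebras.

Several ingredients are borrowed. Cutting down to an open set disjoint from
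finitely many of its translates is the standard way to use topological freeness,
cf.\ \cite{ELQ}. Exact cut-downs by idempotents are familiar from algebras of
ample groupoids, cf.\ \cite{BCFS}. Using a function equal to $1$ on the support
of another one is the classical device behind minimality of the supremum norm,
cf.\ \cite{Kap}; here it is applied directly in the crossed product. For the
untwisted converse we keep the short argument of \cite{BK}, which goes back to
\cite{KT}, \cite{AS}.

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:Fourier}
collects the known facts on Fourier coefficients that enter the statements. We
include their proofs, so that only textbook analysis is assumed. The main
theorems are proved in Section~\ref{sec:main}, and the simplicity criterion is
deduced in Section~\ref{sec:simple}.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{BK}. Scalars are complex, \emph{ideals} are
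closed and two-sided, and \emph{representations} are contractive homomorphisms.
Let $\varphi:G\to\Homeo(X)$ be an action of a discrete group on a non-empty
locally compact Hausdorff space, and put $\alpha_s(a):=a\circ\varphi_{s^{-1}}$
for $a\in C_b(X)$. Let $C_u(X):=C(X,\T)$. A \emph{twist} is a map
$u:G\times G\to C_u(X)$ with
\[
\alpha_r(u(s,t))u(r,st)=u(r,s)u(rs,t),\qquad u(1,t)=u(t,1)=1,\qquad r,s,t\in G .
\]
The space $\ell^1(G,C_b(X))$ of sums $b=\sum_s b(s)\delta_s$ with
$\|b\|_1:=\sum_s\|b(s)\|_\infty<\infty$ is a unital Banach algebra under
\[
(a\delta_s)(a'\delta_t)=a\,\alpha_s(a')\,u(s,t)\,\delta_{st}.
\]
It contains $F(\alpha,u):=\ell^1(G,C_0(X))$ as an ideal. We identify $a$ with
$a\delta_1$ and fix a contractive approximate unit $(e_i)$ of $C_0(X)$. It is
also an approximate unit of $F(\alpha,u)$. When $u\equiv1$ we omit it from the
notation.

\begin{defn}[cf.\ {\cite[Definition 4.1, Remark 4.3]{BK}}]
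A \emph{crossed product} for $(\alpha,u)$ is the completion of $F(\alpha,u)$ in a
submultiplicative norm such that $\|b(1)\|_\infty\leq\|b\|\leq\|b\|_1$ for all
$b\in F(\alpha,u)$.
\end{defn}

The \emph{regular representation} $\Lambda_p$ of $F(\alpha,u)$ acts on
$\ell^p(X\times G)$ for $1\leq p<\infty$, and on $c_0(X\times G)$ for $p=\infty$,
by
\[
\Lambda_p(b)\xi(x,t)=\sum_{s\in G}b(s)(x)\,u(s,s^{-1}t)(x)\,
\xi(\varphi_{s^{-1}}(x),s^{-1}t).
\]
It is contractive because $a\delta_s$ acts as a weighted permutation of norm
$\|a\|_\infty$, it is multiplicative by the cocycle identity, and it is clearly
non-degenerate.

\begin{defn}[{\cite[Definitions 2.12, 4.12]{BK}}]
Let $\|b\|_{L^p}$ be the supremum of $\|\psi(b)\|$ over all non-degenerate
representations $\psi$ of $F(\alpha,u)$ on spaces $L^p(\mu)$ if $p<\infty$, and
on spaces $C_0(\Omega)$ if $p=\infty$. For
$\emptyset\neq P\subseteq[1,\infty]$, the algebras $F^P(\alpha,u)$ and
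$F^P_\red(\alpha,u)$ are the completions of $F(\alpha,u)$ with respect to
$\sup_{p\in P}\|b\|_{L^p}$ and $\sup_{p\in P}\|\Lambda_p(b)\|$, respectively. For
$P=\emptyset$ both are defined to be $F(\alpha,u)$. The identity on
$F(\alpha,u)$ extends to a representation
$\Lambda_P:F^P(\alpha,u)\to F^P_\red(\alpha,u)$.
\end{defn}

\begin{ex}
If $u\equiv 1$, then
\begin{equation}\label{eq:trivial}
\Lambda^\tr_p(b)\xi(x):=\sum_{s\in G}b(s)(x)\,\xi(\varphi_{s^{-1}}(x))
\end{equation}
is a non-degenerate representation of $F(\alpha)$ on $\ell^p(X)$, or on $c_0(X)$
if $p=\infty$. Take the $\ell^\infty$-direct sum over $p\in P$, or over all $p$
if $P=\emptyset$. It extends to the \emph{$C_0(X)$-trivial representation}
$\Lambda_P^\tr$ of $F^P(\alpha)$, which is injective on $C_0(X)$.
\end{ex}

\section{Fourier coefficients and reduced crossed products}\label{sec:Fourier}

The first two lemmas correspond to \cite[Lemmas 4.2, 4.8 and Remark 4.13]{BK}.

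\begin{lem}\label{lem:Fourier}
Let $B$ be a crossed product for $(\alpha,u)$. The maps $E_t(b):=b(t)$ extend to
contractions $E_t:B\to C_0(X)$, and $\Null(B):=\bigcap_{t\in G}\ker E_t$ is an
ideal with $\Null(B)\cap F(\alpha,u)=\{0\}$.
\end{lem}
\begin{proof}
For $b\in F(\alpha,u)$ and $a\in C_0(X)$ we have
\[
E_{ts}(b\cdot a\delta_s)=E_t(b)\,\alpha_t(a)\,u(t,s),\qquad
E_{st}(a\delta_s\cdot b)=a\,\alpha_s(E_t(b))\,u(s,t).
\]
The first formula, with $s=t^{-1}$ and $a=e_i$, gives
$\|E_t(b)\|_\infty\leq\|b\|$ in the limit. Both formulas then hold for all
$b\in B$, and they show that $\Null(B)$ is an ideal. The last claim is clear.
\end{proof}

A crossed product $B$ is called \emph{reduced} if $\Null(B)=\{0\}$.

\begin{lem}\label{lem:reduced}
For every $P\subseteq[1,\infty]$, both $F^P(\alpha,u)$ and $F^P_\red(\alpha,u)$
are crossed products. The latter is reduced, and
$\Null(F^P(\alpha,u))=\ker\Lambda_P$.
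\end{lem}
\begin{proof}
We may assume $P\neq\emptyset$. On the standard basis vectors,
\begin{equation}\label{eq:matrix}
\Lambda_p(b)\one_{x,t}=\sum_{s\in G}\big[E_s(b)u(s,t)\big](\varphi_s(x))\,
\one_{\varphi_s(x),st},\qquad b\in F(\alpha,u).
\end{equation}
Hence $\|b(s)\|_\infty\leq\|\Lambda_p(b)\|\leq\|b\|_{L^p}\leq\|b\|_1$ for all
$s$, which is the first claim. The formula
$\|b\|=\sup_{p\in P}\|\Lambda_p(b)\|$ and, coordinate by coordinate,
\eqref{eq:matrix} extend by continuity to $b\in F^P_\red(\alpha,u)$. So such an
element is zero if all $E_s(b)$ are. The last claim follows from
$E_s\circ\Lambda_P=E_s$.
\end{proof}

The rest of this section is needed only for the statements that single out the
exponents $1$ and $\infty$. The next lemma is a form of the classical fact that
hermitian operators on $L^1$-spaces act by multiplication.

\begin{lem}\label{lem:L1}
Let $\pi$ be a linear map from $C_0(X)$ to the bounded operators on $L^1(\mu)$
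such that $\|z+\pi(a)\|\leq\|z+a\|_\infty$ for $z\in\C$, $a\in C_0(X)$. Then
\[
\sum_{j=1}^n\|\pi(a_j)\xi\|\leq\Big\|\sum_{j=1}^n|a_j|\Big\|_\infty\|\xi\|,
\qquad a_1,\dots,a_n\in C_0(X),\ \xi\in L^1(\mu).
\]
\end{lem}
\begin{proof}
Let $Q$ be multiplication by the indicator of a measurable set. For real $a$ with
$\|a\|_\infty\leq1$, a unit vector $\xi=Q\xi$ and $\varepsilon>0$, splitting the
norms along $Q$ and $1-Q$ gives
\[
2+2\varepsilon\|(1-Q)\pi(a)\xi\|
\leq\|\xi+i\varepsilon\pi(a)\xi\|+\|\xi-i\varepsilon\pi(a)\xi\|
\leq2\sqrt{1+\varepsilon^2}.
\]
Letting $\varepsilon\to0$ we get $(1-Q)\pi(a)Q=0$. The same holds with $Q$ and
$1-Q$ exchanged, so by linearity $Q$ commutes with every $\pi(a)$. Thus
$\|Q\pi(a)\xi\|\leq\|a\|_\infty\|Q\xi\|$ for all $Q$, $a$ and $\xi$, that is,
$|\pi(a)\xi|\leq\|a\|_\infty|\xi|$ almost everywhere. Apply this to
$a=\sum_jz_ja_j$, take the pointwise supremum over $(z_j)$ in a countable dense
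subset of $\T^n$, and integrate.
\end{proof}

\begin{prop}[cf.\ {\cite[Theorem 5.13]{BKM1}}]\label{prop:endpoints}
If $T\subseteq\{1,\infty\}$, then $F^T(\alpha,u)=F^T_\red(\alpha,u)$.
\end{prop}
\begin{proof}
Let $b$ be finitely supported, let $\psi$ be a non-degenerate representation of
$F(\alpha,u)$ on a Banach space, and put $\pi:=\psi|_{C_0(X)}$. Since $z+\pi(a)$
is the strong limit of $\pi((z+a)e_i)$, we have $\|z+\pi(a)\|\leq\|z+a\|_\infty$.

Suppose $\psi$ acts on $L^1(\mu)$. From
$a\delta_s=\lim_i(e_i\delta_s)(a\circ\varphi_s)$ we get
$\|\psi(a\delta_s)\xi\|\leq\|\pi(a\circ\varphi_s)\xi\|$. By Lemma~\ref{lem:L1}
and \eqref{eq:matrix},
\[
\|\psi(b)\|\leq\sup_{x\in X}\sum_s|b(s)(\varphi_s(x))|
=\sup_{x\in X}\|\Lambda_1(b)\one_{x,1}\|\leq\|\Lambda_1(b)\|.
\]
Suppose $\psi$ acts on $C_0(\Omega)$. The dual of this space is an $L^1$-space,
namely the $\ell^1$-sum of the spaces $L^1(\nu)$ over a maximal family of
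mutually singular Radon probability measures $\nu$. From
$a\delta_s=\lim_ia(e_i\delta_s)$ we get
$\|\psi(a\delta_s)'\eta\|\leq\|\pi(a)'\eta\|$ for the dual operators.
Lemma~\ref{lem:L1}, applied to $a\mapsto\pi(a)'$, yields
$\|\psi(b)\|\leq\sup_x\sum_s|b(s)(x)|$. This is at most $\|\Lambda_\infty(b)\|$,
since $\sum_s|b(s)(x)|$ is the norm of the functional
$\xi\mapsto\Lambda_\infty(b)\xi(x,1)$. So $\|b\|_{L^p}=\|\Lambda_p(b)\|$ for
$p=1,\infty$.
\end{proof}

\section{Topological freeness and intersection properties}\label{sec:main}

\begin{defn}
The action $\varphi$ is \emph{topologically free} if no $\varphi_t$ with $t\neq1$
is the identity on a non-empty open set. An inclusion $C_0(X)\subseteq B$ has the
\emph{generalised intersection property} if among the ideals $J$ of $B$ with
$J\cap C_0(X)=\{0\}$ there is a largest one, called the \emph{hidden ideal}. If
$\{0\}$ is the only such ideal, then $C_0(X)$ \emph{detects ideals} in $B$.
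\end{defn}

\begin{prop}[cf.\ {\cite[Proposition 5.5]{BK}}]\label{prop:estimate}
Let $\varphi$ be topologically free and let $\psi$ be a representation of
$F(\alpha,u)$ in a Banach algebra. If $\psi$ is injective on $C_0(X)$, then
\[
\|c(t)\|_\infty\leq\|\psi(c)\|,\qquad c\in F(\alpha,u),\ t\in G .
\]
\end{prop}
\begin{proof}
By density we may assume that $c$ has finite support $S\subseteq G$. Let
$0<\lambda<\|c(t)\|_\infty$. The fixed point sets of $\varphi_{st^{-1}}$,
$s\in S\setminus\{t\}$, are finitely many closed nowhere dense sets, so some
point of the open set $\{|c(t)|>\lambda\}$ lies outside all of them. This point
has an open neighbourhood $V\subseteq\{|c(t)|>\lambda\}$ with
$V\cap\varphi_{st^{-1}}(V)=\emptyset$ for $s\in S\setminus\{t\}$.

Take any non-zero $k\in C_c(V)$. By Urysohn's lemma there is $h\in C_c(V)$ with
$\|h\|_\infty\leq1/\lambda$ and $c(t)\,h\,u(t,t^{-1})=1$ on $\supp k$. Put
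$y:=\alpha_{t^{-1}}(h)\delta_{t^{-1}}$. Since $k\,\alpha_{st^{-1}}(h)=0$ for
$s\in S\setminus\{t\}$,
\[
kcy=\sum_{s\in S}k\,c(s)\,\alpha_{st^{-1}}(h)\,u(s,t^{-1})\,\delta_{st^{-1}}=k .
\]
Hence $\|\psi(k)\|\leq\|\psi(k)\|\,\|\psi(c)\|/\lambda$. As $\psi(k)\neq0$, we
get $\lambda\leq\|\psi(c)\|$.
\end{proof}

\begin{cor}[{\cite[Corollary 5.8]{BK}}]\label{cor:sufficiency}
If $\varphi$ is topologically free and $B$ is a crossed product for
$(\alpha,u)$, then $C_0(X)\subseteq B$ has the generalised intersection property
with hidden ideal $\Null(B)$. In particular, $C_0(X)$ detects ideals in $B$ when
$B$ is reduced.
\end{cor}
\begin{proof}
Let $J$ be an ideal with $J\cap C_0(X)=\{0\}$. Proposition~\ref{prop:estimate},
applied to the quotient map, gives $\|E_t(c)\|_\infty\leq\|c+J\|_{B/J}$ for
$c\in F(\alpha,u)$, and by continuity for $c\in B$. So $J\subseteq\Null(B)$. By
Lemma~\ref{lem:Fourier}, $\Null(B)$ is itself an ideal that meets $C_0(X)$
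trivially.
\end{proof}

\begin{thm}[{\cite[Theorem 5.9]{BK}}]\label{thm:untwisted}
For every $P\subseteq[1,\infty]$ the following are equivalent:
\begin{enumerate}
\item\label{u1} $\varphi$ is topologically free.
\item\label{u2} $C_0(X)\subseteq F^P(\alpha)$ has the generalised intersection
property with hidden ideal $\ker\Lambda_P$.
\item\label{u3} $\ker\Lambda_P^\tr\subseteq\ker\Lambda_P$.
\item\label{u4} $C_0(X)$ detects ideals in $F^T(\alpha)$ for some, equivalently
every, $T\subseteq\{1,\infty\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary~\ref{cor:sufficiency} and Lemma~\ref{lem:reduced} give
\ref{u1}$\Rightarrow$\ref{u2}. Injectivity of $\Lambda_P^\tr$ on $C_0(X)$ gives
\ref{u2}$\Rightarrow$\ref{u3}. If $t\neq1$ and $\varphi_t$ is the identity on a
non-empty open set $U$, take $0\neq a\in C_c(U)$. Then $a-a\delta_t$ lies in
$\ker\Lambda_P^\tr$, by \eqref{eq:trivial}, but not in $\ker\Lambda_P$. This
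proves \ref{u3}$\Rightarrow$\ref{u1}. Finally, by
Proposition~\ref{prop:endpoints}, condition \ref{u4} for a given $T$ is condition
\ref{u2} for $P=T$.
\end{proof}

We turn to twisted actions. For a subgroup $H\subseteq G$ we write
$(\alpha|_H,u|_H)$ for the restriction of $(\alpha,u)$ to $H$. The equivalence of
\ref{t1}--\ref{t4} below is \cite[Theorem 5.12]{BK}, and \ref{t5} extends it to
arbitrary crossed products.

\begin{thm}\label{thm:twisted}
Let $u$ be a twist and $P\subseteq[1,\infty]$. For each cyclic subgroup
$H\subseteq G$ let $B_H$ be any crossed product for $(\alpha|_H,u|_H)$. The
following are equivalent:
\begin{enumerate}
\item\label{t1} $\varphi$ is topologically free.
\item\label{t2} For every subgroup $H$, the inclusion
$C_0(X)\subseteq F^P(\alpha|_H,u|_H)$ has the generalised intersection property,
and its hidden ideal is the kernel of
$\Lambda_P:F^P(\alpha|_H,u|_H)\to F^P_\red(\alpha|_H,u|_H)$.
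\item\label{t3} For every subgroup $H$, $C_0(X)$ detects ideals in
$F^P_\red(\alpha|_H,u|_H)$.
\item\label{t4} For every cyclic subgroup $H$, $C_0(X)$ detects ideals in
$F^P_\red(\alpha|_H,u|_H)$.
\item\label{t5} For every cyclic subgroup $H$, the inclusion
$C_0(X)\subseteq B_H$ has the generalised intersection property with hidden ideal
$\Null(B_H)$.
\end{enumerate}
\end{thm}

The proof rests on the following lemma.

\begin{lem}\label{lem:zero_divisor}
Suppose that $G$ is generated by an element $t\neq1$ and that $\varphi_t$ is the
identity on a non-empty open set $U$. There is a non-zero $b\in F(\alpha,u)$ such
that, in every crossed product $B$ for $(\alpha,u)$, the ideal generated by $b$
meets $C_0(X)$ trivially.
\end{lem}
\begin{proof}
The element $w:=\delta_t$ is invertible in $\ell^1(G,C_b(X))$, and for $j\in\Z$
we have $w^j\in C_u(X)\delta_{t^j}$, so $\|w^j\|_1=1$. Smooth functions on $\T$
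have absolutely convergent Fourier series. Therefore
\[
C^\infty(\T)\ni f\longmapsto f(w):=\sum_{j\in\Z}\widehat f(j)\,w^j
\in\ell^1(G,C_b(X))
\]
is an algebra homomorphism. Let $f_1\in C_b(X)$ be the coefficient of $f(w)$ at
$1\in G$, and fix $x_0\in U$. If $t$ has infinite order, then
$f_1(x_0)=\widehat f(0)$. If $t$ has order $n\geq2$, then $w^n=\omega$ for some
$\omega\in C_u(X)$, and
\[
f_1(x_0)=\sum_{m\in\Z}\widehat f(mn)\,\omega(x_0)^m
=\frac1n\sum_{z^n=\omega(x_0)}f(z).
\]
So $f_1(x_0)$ is the mean of $f$ over a fixed set with at least two points: the
circle, or the set of $n$-th roots of $\omega(x_0)$. Taking non-negative bump
functions around two of these points, we find $f,g\in C^\infty(\T)$ with
\[
fg=0,\qquad f_1(x_0)>0,\qquad g_1(x_0)>0 .
\]
Choose $a\in C_c(U\cap\{g_1\neq0\})$ with $a(x_0)\neq0$, and define elements of
$F(\alpha,u)$ by
\[
b:=a\,f(w),\qquad c:=a\,g(w).
\]
Then $b\neq0$, because $b(1)=af_1$ does not vanish at $x_0$. Since $G$ fixes $U$
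pointwise, we have $wa=aw$, and $aw^jd=a\,\alpha_{t^j}(d)\,w^j=d\,aw^j$ for
$d\in C_b(X)$. Hence $bc=a^2(fg)(w)=0$, and $b$ commutes with $w$ and with
$C_b(X)$. It follows that $b$ is central in $F(\alpha,u)$, and so in $B$.

The ideal generated by $b$ is thus $J=\overline{Bb}=\overline{bB}$, and
$Jc=\{0\}$. Let $d\in J\cap C_0(X)$. The coefficient of $dc=0$ at $1$ is $dag_1$.
Since $g_1$ has no zeros on $\supp a$, we get $da=0$. Hence $db=0$, and so
$dJ=\{0\}$. In particular $d^2=0$, which means $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Topological freeness passes to subgroups. So \ref{t1} implies all the other
conditions, by Corollary~\ref{cor:sufficiency} and Lemma~\ref{lem:reduced}. If
\ref{t1} fails, then Lemma~\ref{lem:zero_divisor} applies to some cyclic subgroup
$H$. In every crossed product $B$ for $(\alpha|_H,u|_H)$ it gives an ideal that
meets $C_0(X)$ trivially and contains a non-zero element of $F(\alpha|_H,u|_H)$.
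This ideal is not contained in $\Null(B)$. Taking for $B$ the algebras
$F^P(\alpha|_H,u|_H)$, $F^P_\red(\alpha|_H,u|_H)$ and $B_H$, we see that
\ref{t2}--\ref{t5} all fail.
\end{proof}

\begin{rem}
For finite $H$, the argument in the arXiv text of \cite{BK} restricts to $U$ and
uses the ideal of those sections whose value at one point $x_0$ lies in a given
proper ideal of the fibre. That ideal contains $C_0(U\setminus\{x_0\})$, so this
step needs a correction unless $U=\{x_0\}$. Lemma~\ref{lem:zero_divisor} supplies
one.
\end{rem}

\section{Simplicity}\label{sec:simple}

The action $\varphi$ is \emph{minimal} if $\emptyset$ and $X$ are its only
invariant open sets. The principal application in \cite{BK} now follows in the
usual way.

\begin{cor}[{\cite[Theorem 6.3]{BK}}]
The following are equivalent:
\begin{enumerate}
\item\label{s1} $\varphi$ is topologically free and minimal.
\item\label{s2} For every twist $u$, every reduced crossed product for
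$(\alpha,u)$ is simple.
\item\label{s3} $F^T(\alpha)$ is simple for some, equivalently every,
$T\subseteq\{1,\infty\}$.
\item\label{s4} For every twist $u$ and every crossed product $B$ for
$(\alpha,u)$, all proper ideals of $B$ lie in $\Null(B)$.
\item\label{s5} All proper ideals of $F^P(\alpha)$ lie in $\ker\Lambda_P$ for
some, equivalently every, $P\subseteq[1,\infty]$.
\end{enumerate}
\end{cor}
\begin{proof}
Assume \ref{s1} and let $J\not\subseteq\Null(B)$ be an ideal. By
Corollary~\ref{cor:sufficiency}, $J\cap C_0(X)=C_0(W)$ for a non-empty open set
$W$. This set is invariant, because
$\alpha_s(a)u(s,s^{-1})=\lim_i(e_i\delta_s)\,a\,(e_i\delta_{s^{-1}})$ lies in $J$
for $a\in C_0(W)$. So $W=X$, the ideal $J$ contains an approximate unit of $B$,
and $J=B$. This proves \ref{s4}.

Clearly \ref{s4} implies \ref{s2}, and by Lemma~\ref{lem:reduced} it implies
\ref{s5} for every $P$. By Proposition~\ref{prop:endpoints}, \ref{s2} implies
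\ref{s3} for every $T$. Also, \ref{s3} for one $T$ gives \ref{s5} for $P=T$.

Finally, assume \ref{s5} for one $P$. The ideal $\ker\Lambda_P^\tr$ is proper, so
$\varphi$ is topologically free by Theorem~\ref{thm:untwisted}. If $W\neq X$ is
open and invariant, then the closure of $\ell^1(G,C_0(W))$ is an ideal of
$F^P(\alpha)$. It is proper, as $E_1$ maps it into $C_0(W)$. Hence
$C_0(W)\subseteq\ker\Lambda_P$, and $W=\emptyset$.
\end{proof}

\begin{thebibliography}{BCFS14}

\bibitem[AS93]{AS}
R. J. Archbold, J. S. Spielberg,
\emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems},
Proc. Edinburgh Math. Soc. (2) \textbf{37} (1993), 119--124.

\bibitem[BK23]{BK}
K. Bardadyn, B. Kwa\'sniewski,
\emph{Topologically free actions and ideals in twisted Banach algebra crossed
products}, arXiv:2307.01685.

\bibitem[BKM23]{BKM1}
K. Bardadyn, B. Kwa\'sniewski, A. McKee,
\emph{Banach algebras associated to twisted \'etale groupoids: inverse semigroup
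disintegration and representations on $L^p$-spaces}, arXiv:2303.09997.

\bibitem[BKM24]{BKM2}
K. Bardadyn, B. Kwa\'sniewski, A. McKee,
\emph{Banach algebras associated to twisted \'etale groupoids: simplicity and
pure infiniteness}, arXiv:2406.05717.

\bibitem[Bon54]{Bon}
F. F. Bonsall, \emph{A minimal property of the norm in some Banach algebras},
J. London Math. Soc. \textbf{29} (1954), 156--164.

\bibitem[BCFS14]{BCFS}
J. Brown, L. O. Clark, C. Farthing, A. Sims,
\emph{Simplicity of algebras associated to \'etale groupoids},
Semigroup Forum \textbf{88} (2014), 433--452.

\bibitem[ELQ02]{ELQ}
R. Exel, M. Laca, J. Quigg,
\emph{Partial dynamical systems and $C^*$-algebras generated by partial
isometries}, J. Operator Theory \textbf{47} (2002), 169--186.

\bibitem[JST12]{JST}
M. de Jeu, C. Svensson, J. Tomiyama,
\emph{On the Banach $*$-algebra crossed product associated with a topological
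dynamical system}, J. Funct. Anal. \textbf{262} (2012), 4746--4765.

\bibitem[Kap49]{Kap}
I. Kaplansky, \emph{Normed algebras}, Duke Math. J. \textbf{16} (1949), 399--418.

\bibitem[KT90]{KT}
S. Kawamura, J. Tomiyama,
\emph{Properties of topological dynamical systems and corresponding
$C^*$-algebras}, Tokyo J. Math. \textbf{13} (1990), 251--257.

\bibitem[KM22]{KM}
B. K. Kwa\'sniewski, R. Meyer,
\emph{Aperiodicity: the almost extension property and uniqueness of
pseudo-expectations}, IMRN \textbf{2022}, no. 18, 14384--14426.

\bibitem[Rol25]{Rol}
T. Roland,
\emph{On the involutive Banach algebra associated to topologically free dynamical
systems}, arXiv:2505.00108.

\end{thebibliography}
\end{document}
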